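\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Sharp thresholds for repeated minimizers of $p$-frame energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N=kd+m$ with $k\geq1$ and $1\leq m<d$. We study the exponents $p$ for which a repeated orthonormal basis minimizes $\sum_{i\neq j}|\ip{x_i}{x_j}|^p$ among $N$ unit vectors in $\R^d$ or $\C^d$. We prove that it does so whenever $p\leq\max\{\log_23,\frac{2k}{k+1}\}$. For $d<N<2d$ the exponent $\log_23$ is best possible, and the bound extends to arbitrary matrices with unit diagonal. For all $k$ beyond an absolute constant we also find the exact threshold. It does not depend on $d$ or $m$ and equals $2-\frac{1+o(1)}{2k\ln2}$. This proves a conjecture of Glazyrin and Park for $k=1$ and for all large $k$.
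\end{abstract}

\maketitle

\section{Introduction}

For an $N\times N$ matrix $\mathbf A$ with unit diagonal and for $p>0$, consider the $p$-frame energy
$$E_p(\mathbf A)=\sum_{i\neq j}|A_{ij}|^p.$$
When $\mathbf A$ is the Gram matrix of unit vectors $\mathbf X=\{x_i\}_{i=1}^N$ in $\R^d$ or $\C^d$, we also write $E_p(\mathbf X)$. A \emph{repeated orthonormal basis} is a collection of unit vectors spread as evenly as possible over $d$ orthogonal lines. If $N=kd+m$ with $0\leq m\leq d$, its energy is $2kN-k(k+1)d$ for every $p$. Ehler and Okoudjou \cite{EO} proved that it is optimal for all $p<2$ when $d$ divides $N$. For $k\geq1$ and $1\leq m<d$, let $p^*(N,d)$ be the largest exponent for which it is optimal.

Using the method of Bukh and Cox \cite{BC}, Glazyrin and Park \cite[Theorem 3.2]{GP} showed that
$$p^*(d+m,d)\geq 2\log\tfrac{2m+1}{2m}\Big/\log\tfrac{m+1}{m}.$$
This bound is about $1.17$ for $m=1$ and tends to $1$ as $m$ grows. They conjectured that $p^*(kd+m,d)$ depends only on $k$ and tends to $2$ as $k\to\infty$ (\cite[Conjecture 5.1]{GP}, first stated in \cite{P}).

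Three later results are close to ours. Xu and Xu \cite{XX} settled the case $N=d+1$, as conjectured in \cite{CGGKO}; in particular, $p^*(d+1,d)=\log_23\approx1.585$. Ben Av, Chen, Goldberger, Kang, and Okoudjou \cite{BCGKO} raised the planar bound $1.3$ of \cite{GP} to $p^*(N,2)\geq\log_23$. For general $N$ and $d$, the best bound we know of is $p^*(N,d)\geq1$, which follows from the recent packing theorem of Lavi \cite[Theorems 3.3 and 4.2]{L}.

In this paper we prove that, for all $k\geq1$ and $1\leq m<d$,
$$\max\Big\{\log_23,\ \frac{2k}{k+1}\Big\}\leq p^*(kd+m,d)\leq p_k,$$
where $p_k$ is the root of the explicit equation (\ref{eq:pk}) below. We then show that the upper bound is the exact value when $k=1$, where $p_1=\log_23$, and when $k$ exceeds an absolute constant $k_0$. Thus the theorem of Glazyrin and Park is brought to its sharp form for every $m$. The lower bound is new even in the plane once $N\geq9$. We do not compute $k_0$, and the exact threshold for $2\leq k<k_0$ remains open.

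Section \ref{sec:aux} contains the upper bound and an identity for the energy. Section \ref{sec:one} treats $d+m$ vectors, Section \ref{sec:all} any number of vectors, and Section \ref{sec:large} large $k$. Section \ref{sec:disc} discusses the remaining cases. Lower bounds on the energy are proved over $\C$ and all constructions are real, so the results hold over both fields.

\section{Auxiliary problems and frame operators}\label{sec:aux}

For a fixed integer $k\geq1$, our aim is the inequality
\begin{equation}\label{eq:main}
E_p(\mathbf X)\geq 2kN-k(k+1)d
\end{equation}
for all $N$, all $d$, and all unit vectors $x_1,\dots,x_N\in\C^d$. We may assume that $\mathbf X$ spans $\C^d$, since lowering $d$ strengthens (\ref{eq:main}).

If (\ref{eq:main}) holds for some exponent, it holds for all smaller ones. Equality at a smaller exponent forces every $|\ip{x_i}{x_j}|$ to be $0$ or $1$. For $kd\leq N\leq(k+1)d$, repeated orthonormal bases are then the only minimizers.

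The competitors are planar. If $\mathbf X\subset\C^2$ consists of $k$ copies of $a$, $k$ copies of $b$, and one vector $c$, the left side of (\ref{eq:main}) minus the right side is
\begin{equation}\label{eq:three}
\Delta(a,b,c)=2k\big(k|\ip ab|^p+|\ip ac|^p+|\ip bc|^p-1\big).
\end{equation}
Taking real $a,b$ with $\ip ab=-s$ and $c$ on their bisector leads us to define $p_k$ by
\begin{equation}\label{eq:pk}
\varphi_k(p_k)=1,\qquad\text{where}\quad\varphi_k(p)=\min_{0\leq s\leq1/2}\Big[ks^p+2\Big(\frac{1-s}2\Big)^{p/2}\Big].
\end{equation}
The function $\varphi_k$ is continuous and strictly decreasing, and $\varphi_k(1)>1>\varphi_k(2)$. Hence $p_k\in(1,2)$ is well defined.

\begin{lemma}\label{lem:upper}
If $1\leq m<d$ and $p>p_k$, a repeated orthonormal basis of $kd+m$ vectors does not minimize $E_p$. Moreover, $k(1-p_k/2)\to c_0:=\frac1{4\ln2}$ as $k\to\infty$.
\end{lemma}

\begin{proof}
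The repeated basis has a line of multiplicity $k$ and a line of multiplicity $k+1$. Replacing these $2k+1$ vectors, inside their plane, by a configuration with $\Delta(a,b,c)<0$ lowers the energy.

Now fix $\gamma>0$ and let $p=2-2\gamma/k$. The bracket in (\ref{eq:pk}) is at least $ks^2+2^{\gamma/k}(1-s)\geq2^{\gamma/k}-4^{\gamma/k}/(4k)$. Comparing with its value at $s=\frac1{2k}$ gives $k(\varphi_k(p)-1)\to\gamma\ln2-\frac14$. This limit changes sign at $\gamma=c_0$.
\end{proof}

For $p<2$ we use the notation
$$q=\frac p2=1-\eps,\qquad h(t)=t^q-t,\qquad t_{ij}=|\ip{x_i}{x_j}|^2,\qquad s_i=\sum_{j}t_{ij},\qquad H_i=\sum_{j}h(t_{ij}),$$
where the sums include $j=i$. The function $h$ is concave on $[0,1]$ and vanishes at both ends. A concave function on a polytope attains its minimum at a vertex, so
\begin{equation}\label{eq:frac}
\sum_jh(t_j)\geq h(x)\quad\text{if all $t_j\in[0,1]$ and $\sum_jt_j$ has fractional part $x$.}
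\end{equation}
Put $\kappa=\sqrt{k(k+1)}$, $\theta=2k+1-2\kappa\leq\frac1{4k}$, and
$$D(s)=\frac{(s-k)(k+1-s)}s=2k+1-s-\frac{k(k+1)}s=\theta-\frac{(s-\kappa)^2}s.$$
This function is concave for $s>0$ and decreasing for $s\geq\kappa$. Let $S=\sum_ix_ix_i^*$ be the frame operator of a spanning collection, and set
$$\delta(x)=\ip{D(S)x}x,\qquad e_i=H_i-\delta(x_i).$$

\begin{lemma}\label{lem:id}
We have $E_p(\mathbf X)-2kN+k(k+1)d=\sum_ie_i$. For every unit vector $x$ we have $\delta(x)\leq D(\ip{Sx}x)\leq\theta$. In particular, $\delta(x_i)\leq D(s_i)$.
\end{lemma}

\begin{proof}
Subtract $\sum_i\delta(x_i)=\tr(D(S)S)=(2k+1)N-\tr S^2-k(k+1)d$ from $\sum_iH_i=E_p(\mathbf X)+N-\tr S^2$. The bound on $\delta$ is Jensen's inequality in an eigenbasis of $S$.
\end{proof}

\section{The sharp bound for $d+m$ vectors}\label{sec:one}

\begin{theorem}\label{thm:one}
Let $\mathbf A$ be a complex $N\times N$ matrix with unit diagonal and rank at most $d<N$. Then
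$$E_p(\mathbf A)\geq2(N-d)\qquad\text{for }1\leq p\leq\log_23.$$
For $p=\log_23$, equality holds exactly when, up to conjugation by permutation and diagonal unitary matrices, $\mathbf A$ is a direct sum of a (possibly empty) identity matrix and $N-d$ blocks, each the Gram matrix of two opposite unit vectors or of three unit vectors at mutual angles $2\pi/3$.
\end{theorem}

Taking $s=\frac12$ in (\ref{eq:pk}) shows $p_1\leq\log_23$. The theorem and Lemma \ref{lem:upper} therefore give $p^*(d+m,d)=p_1=\log_23$ for all $1\leq m<d$.

As in \cite{BC,GP}, we pass to the kernel of $\mathbf A$. As Xu and Xu \cite{XX} do for a one-dimensional kernel, we apply H\"older's inequality to the whole matrix. Kernels of higher dimension are handled by a correction term that moves weight between rows. Set
$$r=\frac{\ln3}{\ln(3/2)}=2+2\beta,\qquad g(w)=2(4w)^\beta,\qquad\gamma(w)=2-b\big(\tfrac14-w\big),\qquad b=\tfrac{18}5(1+3\beta).$$
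Here $r$ is the exponent conjugate to $\log_23$, $\beta=0.3547\ldots$, and $b=7.431\ldots$. Note that $g(\frac19)=\frac32$, $\gamma(\frac19)=\frac32(1-\beta)$, and $\gamma(w)>0$ for $w\geq0$.

\begin{lemma}\label{lem:row}
Let $0<u<1$, and let $v_1,\dots,v_M\geq0$ have sum $1-u$. Then
$$\sum_jv_j\big[g(uv_j)+(u-v_j)\gamma(uv_j)\big]\leq1.$$
Equality requires that $u\in\{\frac12,\frac13\}$ and that every nonzero $v_j$ equal $u$.
\end{lemma}

\begin{proof}
The summand $\Psi(v_j)$ is a positive multiple of $v_j^{1+\beta}$ plus a cubic polynomial. All coefficients $\binom{1+\beta}{2n}$ are positive, so $\Psi(c+t)+\Psi(c-t)$ is a strictly convex function of $t^2\in[0,c^2]$. By the standard smoothing argument, the nonzero $v_j$ are equal at any maximum. It remains to bound
$$T_n=(1-u)\big[g(uv)+(u-v)\gamma(uv)\big],\qquad v=\frac{1-u}n,\quad n=1,2,\dots$$

For $n=1$ write $u=\frac{1+z}2$. Then $T_1=(1-z)[(1-z^2)^\beta+z-\frac b8z^3]$, which is at most $1-z^2$ for $z\geq0$. For $z=-t<0$, use $(1-t^2)^\beta\leq(1-t^2)^{1/3}\leq1-\frac{t^2}3-\frac{t^4}9$ and $\frac b8<0.93$ to get
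$$T_1\leq1-t^2+t^2(1+t)\Big(0.93t-\frac13-\frac{t^2}9\Big).$$
The last factor increases on $[0,1]$ and stays below $\frac12$, so $T_1<1$.

For $n=2$ write $u=\frac{1+2z}3$ with $-\frac12<z<1$, so that $u-v=z$ and $9uv=1+z-2z^2$. Bound $g$ by its tangent at $\frac19$ and put $b'=\frac{2b}{27}=0.550\ldots$. Then
\begin{align*}
T_2&\leq(1-z)\big[1+\beta(z-2z^2)+z\big(1-\beta+b'(z-2z^2)\big)\big]\\
&=1-z^2\big[1+(1-z)(2\beta-b'+2b'z)\big].
\end{align*}
The last bracket is positive, because $0<1-z<\frac32$ and $2\beta-b'+2b'z>2\beta-2b'>-0.4$.

For $n\geq3$ we have $uv\leq\frac1{12}$, so $\gamma(uv)<0.8$. The tangent at $\frac1{16}$ gives $g(w)\leq0.8+7w$. Since $(1-u)(1+u+u^2)<1$, it suffices to check that
$$0.8+7uv+0.8\max(u-v,0)\leq1+u+u^2\qquad\text{for }0\leq v\leq\tfrac{1-u}3.$$
The left side is convex in $v$, and the case $v=0$ is clear. At $v=\frac{1-u}3$ the difference of the two sides is $\frac{10}3u^2-\frac43u+\frac15$ or $\frac{10}3u^2-\frac{12}5u+\frac7{15}$. Both have negative discriminant.
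\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Let $Q$ be the orthogonal projection onto $\ker\mathbf A$, of rank $\nu\geq N-d$. Put $u_i=Q_{ii}$ and $w_{ij}=|Q_{ij}|^2$. Then $w_{ij}\leq u_iu_j$ and $\sum_{j\neq i}w_{ij}=u_i(1-u_i)$. For $u_i>0$, Lemma \ref{lem:row} with $v_j=w_{ij}/u_i$ gives
$$\sum_{j\neq i}w_{ij}\Big[g(w_{ij})+\Big(u_i-\frac{w_{ij}}{u_i}\Big)\gamma(w_{ij})\Big]\leq u_i$$
(for $u_i=1$ this reads $0\leq1$). Rows with $u_i=0$ vanish. When we sum over $i$, the two correction terms of a pair $\{i,j\}$ add up to
$$w_{ij}\gamma(w_{ij})(u_i+u_j)\Big(1-\frac{w_{ij}}{u_iu_j}\Big)\geq0.$$
Since $2w_{ij}g(w_{ij})=|2Q_{ij}|^r$, we obtain
\begin{equation}\label{eq:proj}
\sum_{i\neq j}|2Q_{ij}|^r\leq2\nu.
\end{equation}
As $|2Q_{ij}|\leq1$ for $i\neq j$, these entries have $\ell_{p'}$-norm at most $(2\nu)^{1/p'}$ for every $p'\in[r,\infty]$. Take $p'$ conjugate to $p$. From $\tr(\mathbf AQ)=0$ we get
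$$2\nu=-\sum_{i\neq j}A_{ij}\cdot2Q_{ji}\leq E_p(\mathbf A)^{1/p}(2\nu)^{1/p'},$$
so $E_p(\mathbf A)\geq2\nu\geq2(N-d)$.

Suppose equality holds at $p=\log_23$. Then $\nu=N-d$, every $u_i$ lies in $\{0,\frac12,\frac13\}$, and every nonzero $w_{ij}$ equals both $u_i^2$ and $u_j^2$. View $Q$ as a Gram matrix. Its non-orthogonal vectors are then parallel, so after the allowed conjugations the nonzero blocks of $Q$ are constant matrices of size $2$ or $3$. Equality in H\"older's inequality gives $A_{ij}=-(2Q_{ij})^{r-1}$ for $i\neq j$. This is $-1$ in blocks of size $2$, $-\frac12$ in blocks of size $3$, and $0$ elsewhere. Conversely, each such block has nullity $1$ and energy $2$.
\end{proof}

\section{New lower bounds for any number of vectors}\label{sec:all}

The first bound treats each row separately, in the spirit of the rank inequality of Fan and Hoffman \cite{FH} and the Caro--Wei proof of Tur\'an's theorem. For $0<x<1$, a direct computation shows that
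\begin{equation}\label{eq:equiv}
h(x)\geq D(k+x)\iff k+x\geq(k+1)x^\eps.
\end{equation}

\begin{proposition}\label{prop:row}
Inequality (\ref{eq:main}) holds for $0<p\leq\frac{2k}{k+1}$.
\end{proposition}

\begin{proof}
Take $\eps=\frac1{k+1}$. If $s_i\notin(k,k+1)$, then $D(s_i)\leq0\leq H_i$. If $s_i=k+x$ with $0<x<1$, then $H_i\geq h(x)\geq D(s_i)$ by (\ref{eq:frac}), (\ref{eq:equiv}), and the inequality of arithmetic and geometric means. So all $e_i\geq0$.
\end{proof}

\begin{theorem}\label{thm:all}
For all $N\geq d$ and $0<p\leq\log_23$, a repeated orthonormal basis minimizes $E_p$ among $N$ unit vectors in $\C^d$. For $p<\log_23$ there are no other minimizers.
\end{theorem}

Theorem \ref{thm:one} gives (\ref{eq:main}) for $k=1$, and Proposition \ref{prop:row} gives it for $k\geq4$, since $\frac85>\log_23$. For the rest of this section, let $k\in\{2,3\}$ and $p=\log_23$. Then $\eps=0.2075\ldots$ and $h(\frac14)=\frac1{12}$. Also $\theta<0.1011$ for $k=2$ and $\theta<0.072$ for $k=3$. We will use
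\begin{equation}\label{eq:h}
h(t)\geq\frac{1-t}9\quad\text{and}\quad h(t)\geq\eps\sqrt t\,(1-t)\qquad\text{for }\tfrac14\leq t\leq1.
\end{equation}
The first bound follows from concavity. For the second, write $t=e^{-2\ell}$ with $\ell\leq\ln2<6\eps$. Then $h(t)=2te^{\eps\ell}\sinh(\eps\ell)\geq2\eps t\ell e^{\ell^2/6}\geq2\eps t\sinh\ell$.

Some $e_i$ may now be negative. The next two lemmas show that such an index lies in a group of $k+1$ vectors that makes up for the loss.

\begin{lemma}\label{lem:bad}
If $e_i<0$, there is a set $G\ni i$ of $k+1$ indices such that $w=\sum_{j\in G}t_{ij}-k$ satisfies
\begin{equation}\label{eq:bad}
\sum_{j\in G}h(t_{ij})<D(k+w).
\end{equation}
Moreover, $\frac14<w<1$ if $k=2$, and $\frac12<w<1$ if $k=3$.
\end{lemma}

\begin{proof}
We have $H_i<D(s_i)$, so $s_i=k+x$ with $0<x<1$. Let $G\ni i$ index the $k+1$ largest $t_{ij}$. Since $h(\frac18)=3^{-3/2}-\frac18$, concavity gives $h(t)\geq0.077(1-t)$ on $[\frac18,1]$ and $h(t)\geq t/2$ on $[0,\frac18]$.

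If $k+2$ of the $t_{ij}$ were at least $\frac18$, we would have $H_i\geq0.077(2-x)>\frac{x(1-x)}{2+x}\geq D(s_i)$, which is false. So the entries outside $G$ are below $\frac18$, and they contribute at least $(x-w)/2$ to $H_i$. The function $\max(D,0)$ has slope at most $\frac1k\leq\frac12$. Hence $\sum_{j\in G}h(t_{ij})<\max(D(k+w),0)$. This gives (\ref{eq:bad}) and $0<w<1$.

By (\ref{eq:frac}) and (\ref{eq:equiv}), the convex function $k+y-(k+1)y^\eps$ is negative at $y=w$. It vanishes at $y=1$, and it is nonnegative at $y=\frac14$ for $k=2$ and at $y=\frac12$ for $k=3$. The lower bounds on $w$ follow.
\end{proof}

\begin{lemma}\label{lem:group}
Let $i,G$ be as in Lemma \ref{lem:bad}, and let $i\in B\subseteq G$. Let $\mathcal P$ be the set of ordered pairs in $G\times G$ with at least one member in $B$. Then
$$\sum_{j\in B}\delta(x_j)\leq\mathcal H:=\sum_{(j,l)\in\mathcal P}h(t_{jl}).$$
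\end{lemma}

\begin{proof}
Let $n=|B|$, and let $\lambda$ be the top eigenvalue of $S_B=\sum_{j\in B}x_jx_j^*$, with unit eigenvector $z$. Put
$$\tau=n-\lambda,\qquad y_l=|\ip{x_l}z|^2,\qquad Y=\sum_{l\in G\setminus B}y_l,\qquad\eta=\sum_{l\in G}(1-y_l)=k+1-\lambda-Y.$$
Testing $S_B$ on $x_i$ gives $\tau\leq1-w$. The top eigenvalue of $x_jx_j^*+x_lx_l^*$ is $1+\sqrt{t_{jl}}$. Testing this operator on $z$ and on $x_i$ gives
\begin{equation}\label{eq:close}
\sqrt{t_{jl}}\geq\max(1-\eta,w)\qquad(j,l\in G).
\end{equation}
Also $t_{ij}\geq w$ for $j\in G$, by the definition of $w$.

Next, $\sum_{j,l\in B}(1-t_{jl})=n^2-\tr S_B^2\geq2\lambda\tau$. For $l\in G\setminus B$ we have $\sum_{j\in B}(1-t_{jl})=n-\ip{S_Bx_l}{x_l}\geq\lambda(1-y_l)+\tau y_l$. Therefore
\begin{equation}\label{eq:supply}
\sum_{(j,l)\in\mathcal P}(1-t_{jl})\geq2(\lambda\eta+\tau Y).
\end{equation}
On the other side, $\sum_{j\in B}\delta(x_j)\leq n\theta$ always. If $\eta\leq\frac12$, then $\ip{Sz}z\geq k+1-\eta>\kappa$, and diagonalizing $S_B$ gives the better bound
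\begin{equation}\label{eq:demand}
\sum_{j\in B}\delta(x_j)=\tr(D(S)S_B)\leq\lambda\frac{\eta(1-\eta)}{k+1-\eta}+\theta\tau.
\end{equation}

\emph{Case 1: $\eta\leq\frac12$ and $(k,n)\neq(2,3)$.} By (\ref{eq:h}), (\ref{eq:close}), and (\ref{eq:supply}), $\mathcal H\geq2\eps(1-\eta)(\lambda\eta+\tau Y)$. We compare this with (\ref{eq:demand}). If $B\neq G$, then $Y\geq1-\eta$, so $2\eps(1-\eta)Y\geq\eps/2>\theta$, while $2\eps>\frac25\geq\frac1{k+1-\eta}$. If $B=G$ and $k=3$, then $\eta=\tau$, $\lambda\geq\frac72$, and $\lambda(1-\eta)(2\eps-\frac27)>0.2>\theta$. In both situations the claim follows.

\emph{Case 2: $\eta>\frac12$, and $k=3$ or $n=1$.} All pairs in $\mathcal P$ have $t_{jl}>\frac14$, so $\mathcal H\geq\frac29\lambda\eta>\frac\lambda9$. For $n=1$ this is $\frac19>\theta$. For $k=3$ and $n\geq2$ we have $\lambda>n-\frac12\geq\frac{3n}4$, so $\mathcal H>\frac n{12}>n\theta$.

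\emph{Case 3: $k=2$, and either $n=3$, or $n=2$ and $\eta>\frac12$.} Let $t_1,t_2,t_3$ be the squared inner products between distinct members of $G$, the first two involving $i$. Define $\xi<1$ by $t_1+t_2+t_3=1+2\xi$, that is, $2\xi=w+t_3$. Then $\mathcal H=2\sum_eh(t_e)$, and (\ref{eq:supply}) gives $2(1-\xi)\geq\lambda\eta$.

We first show that $\xi\geq0.18$. For $w\geq0.29$ this follows from $t_3\geq w^2$. Let $w<0.29$ and $\Pi=(1-t_1)(1-t_2)$. Since $h''\leq-q\eps$, inequality (\ref{eq:bad}) gives
$$q\eps\Pi\leq h(t_1)+h(t_2)-h(w)<\frac{3w}{2+w}-w^q.$$
The right side vanishes at $w=\frac14$. Its derivative on $[\frac14,0.29]$ is at most $\frac{32}{27}-q(0.29)^{-\eps}<0.161<q\eps$. Thus $\Pi<0.04$. From $t_1t_2=w+\Pi$ and $\sqrt{t_3}\geq\sqrt{t_1t_2}-\sqrt\Pi$ we obtain
$$\xi\geq\frac w{1+\sqrt{\Pi/(w+\Pi)}}>\frac{1/4}{1+\sqrt{4/29}}>0.18.$$

Next we show that $\mathcal H\geq4h(\xi)$. The Gram determinant of the three vectors is nonnegative, which gives $t_1t_2t_3\geq\xi^2$. Choose $\alpha_0,\alpha_1,\alpha_2$ so that $f(t)=t^q-\alpha_0-\alpha_1t-\alpha_2\ln t$ has a double zero at $\xi$ and a zero at $1$. This is possible because a nonzero combination of $1,t,\ln t$ has at most two zeros, counted with multiplicity. The function $tf'(t)=qt^q-\alpha_1t-\alpha_2$ is strictly concave and vanishes at $\xi$ and at a point of $(\xi,1)$. Its signs on $[0,1]$ are therefore $-,+,-$. Hence $\alpha_2>0$ and $f\geq0$ on $(0,1]$. It follows that
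$$\sum_et_e^q\geq3\alpha_0+\alpha_1(1+2\xi)+2\alpha_2\ln\xi=1+2\xi^q,$$
which is the desired bound.

If $\xi\leq\frac12$, then $\mathcal H\geq4\min(h(0.18),h(\frac12))>0.307>3\theta$. So let $\xi>\frac12$. If $n=2$, then $\lambda\geq1+\sqrt w>\frac32$, so $1-\xi>\frac38$, and (\ref{eq:h}) gives $\mathcal H>0.21>2\theta$.

If $n=3$, then $\eta=\tau<\frac34$ and $\lambda=3-\tau$. Write $2(1-\xi)=\sigma(3-\sigma)$ with $0<\sigma<0.4$. Then $\tau\leq\sigma$ and $\sqrt\xi\geq1-0.8\sigma$. By (\ref{eq:h}),
$$\mathcal H\geq0.4\,\sigma(3-\sigma)(1-0.8\sigma)\geq\sigma(1.102-\sigma)\geq\tau(1+\theta-\tau).$$
The middle step is $0.098-0.36\sigma+0.32\sigma^2\geq0$ on $[0,0.4]$. The last expression is the right side of (\ref{eq:demand}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Start with all indices unmarked. While some unmarked $i$ has $e_i<0$, take its set $G$, apply Lemma \ref{lem:group} to the set $B$ of unmarked members of $G$, and mark them. The sets $\mathcal P$ from different steps are disjoint, and they consist of pairs of indices that end up marked. Thus the sum of $\delta(x_j)$ over marked $j$ is at most the sum of $H_j$ over marked $j$. Every unmarked index has $e_j\geq0$. Lemma \ref{lem:id} now gives (\ref{eq:main}), and uniqueness was explained in Section \ref{sec:aux}.
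\end{proof}

\section{Minimizing energy with many repetitions}\label{sec:large}

\begin{theorem}\label{thm:large}
There is an absolute constant $k_0$ such that (\ref{eq:main}) holds for $k\geq k_0$ and $0<p\leq p_k$. Consequently, for all $k\geq k_0$ and $1\leq m<d$,
$$p^*(kd+m,d)=p_k=2-\frac{1+o(1)}{2k\ln2},$$
and for $p<p_k$ the only minimizers are repeated orthonormal bases.
\end{theorem}

Suppose that (\ref{eq:main}) fails at $p=p_k$ for infinitely many $k$, in dimensions $d=d(k)$. Throughout this section $k\to\infty$ along these values, and implied constants do not depend on $k$ or $d$. By Lemma \ref{lem:upper}, $k\eps\to c_0=0.3606\ldots$.

For each $k$, choose $\mathbf X\subset\C^d$ minimizing $E_p(\mathbf X)-2kN$ over collections of \emph{all} sizes $N$. The minimum exists because $E_p\geq E_2\geq N^2/d-N$, and this $\mathbf X$ violates (\ref{eq:main}). Put $U(x)=\sum_l|\ip x{x_l}|^p$. As in extremal graph theory, adding or deleting one vector shows that
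\begin{equation}\label{eq:U}
U(v)\geq k\ \text{ for all unit }v,\qquad U(x_i)\leq k+1\ \text{ for all }i.
\end{equation}
In particular $\mathbf X$ spans $\C^d$, and $\sum_ie_i<0$. Moving one vector shows that each $x_i$ is a critical point of $U$ on the unit sphere, since the term $|\ip x{x_i}|^p$ is itself stationary at $x_i$.

Call $i$ \emph{light} if $H_i\leq\theta$ and \emph{heavy} otherwise. Heavy indices have $e_i>0$. We need three lemmas.

\begin{lemma}\label{lem:gap}
There is a constant $r_0>0$ such that, for large $k$, if $i$ is light and $t_{ij}<1$, then $t_{ij}\leq1-r_0$.
\end{lemma}

\begin{proof}
Since $h(t)=t^q(1-t^\eps)\geq\eps t^q(1-t)$, a light index satisfies
\begin{equation}\label{eq:light}
\sum_lt_{il}^q(1-t_{il})=O(1).
\end{equation}
Let $C=\{l:t_{il}>\frac12\}$. Then $|C|\leq2k+2$, $\sum_{l\notin C}t_{il}^q=O(1)$, and
$$\sum_{l\in C}(1-t_{il})^q\leq|C|^\eps\Big(\sum_{l\in C}(1-t_{il})\Big)^q=O(1).$$
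Let $j\in C$ with $t_{ij}<1$. Up to a phase, $x_j=(x_i+\tau v)/\sqrt{1+\tau^2}$, where $v\perp x_i$ is a unit vector and $0<\tau<1$. Put $b_l=|\ip v{x_l}|\leq\sqrt{1-t_{il}}$. By (\ref{eq:U}), $B:=\sum_{l\notin C}b_l^p\geq k-O(1)$.

Let $u(t)=U(x_i+tv)$. The function $u(t)/(1+t^2)^q$ is stationary at $0$ and at $\tau$. So $u'(0)=0$ and $u'(\tau)=p\tau(1+\tau^2)^{q-1}U(x_j)\leq p\tau(k+1)$. Each term $|\alpha+t\alpha'|^p$ of $u$ has an absolutely continuous derivative, and its second derivative is at least $p(p-1)|\alpha+t\alpha'|^{p-2}|\alpha'|^2$ almost everywhere. Integrate over $[0,\tau]$ and set $m_l=\sqrt{t_{il}}+\tau b_l$. We get
$$(p-1)Z\leq k+1,\qquad\text{where}\quad Z=\sum_{l\notin C,\ b_l\neq0}m_l^{p-2}b_l^2.$$
H\"older's inequality gives $B\leq Z^q(\sum_{l\notin C}m_l^p)^\eps$. Minkowski's inequality gives $\sum_{l\notin C}m_l^p\leq B(\tau+O(k^{-1/2}))^p$. Hence
$$\big(\tau+O(k^{-1/2})\big)^{-2\eps}\leq\frac ZB\leq1+O(1/k).$$
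Taking logarithms and using $k\eps\to c_0$, we see that $\tau$ is bounded below by a positive constant.
\end{proof}

An index whose vector is parallel to a light one is also light. Group the light indices into \emph{clusters} of parallel vectors, and change phases so that each cluster consists of $n_a$ copies of one vector $a$. We use $a$ also as a label for the cluster and for any of its indices. By (\ref{eq:U}), (\ref{eq:light}), and Lemma \ref{lem:gap},
\begin{equation}\label{eq:cluster}
\sum_{l\notin a}t_{al}^q=O(1),\qquad n_a=k+O(1),\qquad t_{ab}=O(1/k)\ \text{ for distinct clusters }a,b.
\end{equation}
Let $\omega(y)=c_0y\ln\frac1y=\frac y4\log_2\frac1y$, with $\omega(0)=0$. Note that $kh(t)\to\omega(y)$ whenever $t\to y>0$.

\begin{lemma}\label{lem:find}
Along a subsequence, there are two clusters $a,b$ of size exactly $k$ and a heavy index $c$ such that
$$ke_a+ke_b+e_c<0,\qquad t_{ac}\to\tfrac12,\quad t_{bc}\to\tfrac12,\qquad\sum_{l\notin a\cup b\cup\{c\}}(t_{al}+t_{bl})\to0.$$
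\end{lemma}

\begin{proof}
For a cluster $a$, let $J_a=\{j\notin a:t_{aj}\geq\frac1{20}\}$. By (\ref{eq:cluster}), $|J_a|=O(1)$, and all members of $J_a$ are heavy for large $k$. Define
$$\sigma_a=n_ae_a-\sum_{j\in J_a}\big[n_ah(t_{aj})-t_{aj}(1-t_{aj})\big],\qquad\psi_a=\max\{0,(s_a-k)(k+1-s_a)\}.$$
Since $n_a\leq s_a$, we have $n_a\delta(a)\leq\psi_a$. For $t<\frac1{20}$ and large $k$, we have $n_ah(t)\geq n_a\eps t\ln20\geq1.05\,t$. Therefore
\begin{equation}\label{eq:sigma}
\sigma_a\geq\frac1{20}\sum_{l\notin a\cup J_a}t_{al}+\Big[\sum_lt_{al}(1-t_{al})-\psi_a\Big].
\end{equation}
The bracket is nonnegative. Indeed, if $\zeta$ is a sum of independent Bernoulli variables with means $t_{al}$, then $0\leq\mathbb E(\zeta-k)(\zeta-k-1)=\sum_lt_{al}(1-t_{al})-(s_a-k)(k+1-s_a)$.

For heavy $j$, let $I_j=\{a:j\in J_a\}$ and
$$F_j=e_j+\sum_{a\in I_j}\Big[n_ah(t_{aj})-t_{aj}(1-t_{aj})+\frac{\sigma_a}{|J_a|}\Big].$$
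Clusters with $J_a=\emptyset$ have $n_ae_a=\sigma_a\geq0$, so $\sum_jF_j\leq\sum_ie_i<0$. Choose $c$ with $F_c<0$. Then $I_c\neq\emptyset$, and $|I_c|=O(1)$ by (\ref{eq:U}). Pass to a subsequence on which $|I_c|$ is constant and $t_{ac}\to y_a\in[\frac1{20},1-r_0]$ for $a\in I_c$. Write $x_c=x'+\sqrt\rho\,v$, where $x'$ lies in the span of the vectors $a\in I_c$, and $v$ is a unit vector orthogonal to them (omitted if $\rho=0$). These vectors $a$ are asymptotically orthonormal, so $\rho\to\rho_0=1-\sum_ay_a\in[0,1)$.

We claim that
\begin{equation}\label{eq:Hc}
H_c\geq\sum_a\omega(y_a)+\omega(\rho_0)-o(1).
\end{equation}
The clusters in $I_c$ contribute the first sum, so we may assume $\rho_0>0$. By (\ref{eq:cluster}), the sum of $|\ip{x'}{x_l}|^p$ over indices outside these clusters is $O(1)$. Discard the $O(k^{1/2})$ such indices with $|\ip{x'}{x_l}|>k^{-1/4}$. Over the remaining ones, $\sum|\ip v{x_l}|^p\geq k-O(k^{1/2})$ by (\ref{eq:U}), so $\sum t_{cl}^q\geq(\rho_0-o(1))k$ by Minkowski's inequality. Each of them has $t_{cl}\leq\rho_0+o(1)$. Since $h(t)=t^q(1-t^\eps)$, they contribute at least $\omega(\rho_0)-o(1)$. This proves (\ref{eq:Hc}).

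Put $f(y)=\frac12\log_2\frac1y-(1-y)$. From $F_c<0$, (\ref{eq:Hc}), and $\theta\to0$ we get
\begin{equation}\label{eq:Phi}
\Phi+\sum_{a\in I_c}\frac{\sigma_a}{|J_a|}\leq o(1),\qquad\text{where}\quad\Phi=\sum_ay_af(y_a)+\omega(\rho_0).
\end{equation}
The convex function $f$ vanishes at $\frac12$ and $1$, so it is positive and decreasing on $(0,\frac12)$.

Suppose some $y_a$ equals $1-z$ with $0<z<\frac12$. The other limits together with $\rho_0$ sum to $z$, so
$$\Phi\geq(1-z)f(1-z)+\min\{zf(z),\omega(z)\}.$$
Both alternatives give a positive value. For the first, this is the well-known fact that the binary entropy of $z$ exceeds $4z(1-z)$. (With $t=1-2z$, one minus the entropy is $\frac1{\ln2}\sum_{n\geq1}\frac{t^{2n}}{2n(2n-1)}<t^2$.) For the second, concavity gives $2\omega(1-z)\geq z/2$, so the value is at least $z(z-\frac12+\frac14\log_2\frac1z)$. This is positive, as one sees by treating $z\leq\frac14$ and $z>\frac14$ separately. Thus $\Phi>0$, contrary to (\ref{eq:Phi}).

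So all $y_a\leq\frac12$, and every term of $\Phi$ is nonnegative. Now (\ref{eq:Phi}) forces $\rho_0=0$, $I_c=\{a,b\}$, $y_a=y_b=\frac12$, and $\sigma_a,\sigma_b\to0$. Both terms on the right of (\ref{eq:sigma}) then tend to $0$. In its bracket, $\psi_a\leq\frac14$, the index $c$ contributes $\frac14-o(1)$, and any other member of $J_a$ would contribute at least $r_0/20$. Hence $J_a=\{c\}$ and $\psi_a\to\frac14$, that is, $s_a-k\to\frac12$. Since $s_a=n_a+\frac12+o(1)$, we get $n_a=k$ for large $k$. The same holds for $b$, and so $F_c=ke_a+ke_b+e_c$.
\end{proof}

Let $V$ be the plane spanned by $a$ and $b$. Write $x_c=\sqrt{1-\rho}\,c'+\sqrt\rho\,v$ with unit vectors $c'\in V$ and $v\perp V$, where $\rho\to0$. The next lemma removes all error terms.

\begin{lemma}\label{lem:exact}
For large $k$ in the subsequence, $s:=|\ip ab|=O(1/k)$ and $ke_a+ke_b+e_c\geq\Delta(a,b,c')$.
\end{lemma}

\begin{proof}
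Let $G=a\cup b\cup\{c\}$. For a unit vector $x$, put $R(x)=\theta-\delta(x)=\|S^{-1/2}(S-\kappa)x\|^2$. Then $\sum_{i\in G}(H_i+R(x_i))<(2k+1)\theta\leq1$, so $R(a)\leq1/k$. It follows that $|\ip{(S-\kappa)a}b|^2\leq R(a)\ip{Sb}b=O(1)$. By (\ref{eq:cluster}), $\ip{(S-\kappa)a}b=(2k-\kappa)\ip ab+O(1)$. Hence $s=O(1/k)$.

We measure the interaction of $G$ with the other vectors by
$$W=\sum_{l\notin G}(t_{al}^q+t_{bl}^q),\qquad W_c=\sum_{l\notin G}t_{cl}^q,\qquad\Omega=W+\frac{W_c}k.$$
For a unit vector $y\in V$ we have $\sum_{l\notin G}|\ip y{x_l}|^2\leq\sum_{l\notin G}|\ip y{x_l}|^p=O(W)$. If $\rho>0$, then (\ref{eq:U}) gives
$$(k-1)\rho^q\leq\sum_{l\notin G}\big|\ip{x_c-\sqrt{1-\rho}\,c'}{x_l}\big|^p=O(W_c+W).$$
Thus $\rho=O(\Omega)$.

Consider the planar collection of $k$ copies of $a$, $k$ copies of $b$, and $c'$. Denote its vectors by $x_i'$, $i\in G$, and its other quantities by $H_i'$, $R'$, and $S'$. By Lemma \ref{lem:id} and (\ref{eq:three}), $\Delta(a,b,c')=\sum_{i\in G}(H_i'+R'(x_i')-\theta)$.

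Since $s=O(1/k)$, we have $\|S'-\kappa\|=O(1)$ on $V$. So $y_i=(1-\kappa S'^{-1})x_i'\in V$ has norm $O(1/k)$. Completing the square gives
\begin{align*}
R(x_i)&\geq2\operatorname{Re}\ip{(S-\kappa)x_i}{y_i}-\ip{Sy_i}{y_i},\\
R'(x_i')&=2\operatorname{Re}\ip{(S'-\kappa)x_i'}{y_i}-\ip{S'y_i}{y_i}.
\end{align*}
We compare the right sides term by term. Let $S_G=\sum_{l\in G}x_lx_l^*$. Its compression to $V$ is $S'-\rho\,c'c'^*$, and the projection of $(S_G-\kappa)x_c$ onto $V$ is $\sqrt{1-\rho}\,(S'-\kappa)c'$. Estimating the contribution of $S-S_G$ by the Cauchy--Schwarz inequality, we find $\ip{Sy_i}{y_i}\leq\ip{S'y_i}{y_i}+O(W/k^2)$ and
$$\ip{(S-\kappa)x_i}{y_i}-\ip{(S'-\kappa)x_i'}{y_i}=\begin{cases}O\big((\rho+W)/k\big),&i\in a\cup b,\\ O\big((\rho+\sqrt{WW_c})/k\big),&i=c.\end{cases}$$
Summing over $G$ gives $\sum_{i\in G}R(x_i)\geq\sum_{i\in G}R'(x_i')-O(\Omega)$.

It remains to compare $H_i$ with $H_i'$. Inside $G$, passing from $c'$ to $x_c$ multiplies $4k$ entries near $\frac12$ by $1-\rho$. There $h'=O(1/k)$, so the total change is $O(\rho)$. Let $\mu$ be the largest $t_{il}$ with $i\in G$ and $l\notin G$ (or $0$ if there is none). Then $\mu\to0$, by Lemma \ref{lem:find} and $\rho\to0$. These entries add at least $k(1-\mu^\eps)\Omega$ to $\sum_{i\in G}H_i$. Altogether,
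$$\sum_{i\in G}e_i\geq\Delta(a,b,c')+\big(k(1-\mu^\eps)-O(1)\big)\Omega.$$
Finally, $k(1-\mu^\eps)\to\infty$ because $\mu\to0$ and $k\eps\to c_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Put $t_a=|\ip a{c'}|^2$, $t_b=|\ip b{c'}|^2$, and $z=t_a-t_b$. By Lemmas \ref{lem:find} and \ref{lem:exact}, $t_a,t_b\to\frac12$ and
\begin{equation}\label{eq:last}
ks^p+t_a^q+t_b^q<1.
\end{equation}
Choose phases and coordinates in $V$ so that $a=(\alpha_1,\alpha_2)$ and $b=(\alpha_1,-\alpha_2)$ are real, with $\alpha_1^2-\alpha_2^2=s$. If $c'=(\zeta_1,\zeta_2)$, then $t_a+t_b=1+s(|\zeta_1|^2-|\zeta_2|^2)$ and $|z|\leq2|\zeta_1\zeta_2|$. Hence
\begin{equation}\label{eq:bloch}
t_a+t_b\geq1-s\sqrt{1-z^2}\geq1-s+\tfrac12sz^2.
\end{equation}
Since $kh(t_a)$ and $kh(t_b)$ tend to $\omega(\frac12)=\frac18$, inequality (\ref{eq:last}) implies
$$0>(ks)^2-ks+kh(t_a)+kh(t_b)=\big(ks-\tfrac12\big)^2+o(1).$$
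So $ks\to\frac12$. Taylor's formula at the midpoint of $t_a$ and $t_b$, followed by (\ref{eq:bloch}), gives
$$t_a^q+t_b^q=2\Big(\frac{t_a+t_b}2\Big)^q-\big(\tfrac12+o(1)\big)\eps z^2\geq2\Big(\frac{1-s}2\Big)^q+\frac{z^2}{2k}\big(\tfrac12-c_0-o(1)\big).$$
As $c_0<\frac12$, the left side of (\ref{eq:last}) is at least $\varphi_k(p_k)=1$ for large $k$. This contradiction proves (\ref{eq:main}) for all large $k$. The remaining assertions follow from Section \ref{sec:aux}.
\end{proof}

\section{Discussion}\label{sec:disc}

Proposition \ref{prop:row} shows that $p^*(kd+m,d)\to2$ uniformly in $d$ and $m$. Theorems \ref{thm:one} and \ref{thm:large} show that the threshold is independent of $d$ and $m$ for $k=1$ and $k\geq k_0$. What remains of \cite[Conjecture 5.1]{GP} is this independence for finitely many $k$. (The minimal energy printed there, $d(k^2-k)+2k$, should read $d(k^2-k)+2km$.)

The formula $p^*=p_k$ should not be expected for every $k$. Numerically, the five planar vectors at angles $0^\circ,0^\circ,64^\circ,90^\circ,116^\circ$ have energy about $7.99996<8$ at $p=1.7777$, while $p_2\approx1.77777$. This is in line with the numerical study of five vectors in \cite{BCGKO}, and it is not used in any proof above. Here the triple line of the repeated basis splits into three nearby lines, the kind of splitting that Lemma \ref{lem:gap} restricts when $k$ is large.

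\begin{question}
Is $p^*(kd+m,d)=p_k$ for all $k\geq3$ and $1\leq m<d$?
\end{question}

Only Theorem \ref{thm:one} applies to general matrices, since Sections \ref{sec:all} and \ref{sec:large} use positive semidefiniteness. By \cite{L}, inequality (\ref{eq:main}) holds at $p=1$ for all matrices with unit diagonal and rank at most $d$. We do not know how far beyond $p=1$ this extends when $k\geq2$.

\end{document}
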